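\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}}
\allowdisplaybreaks

\title{The Sinkhorn--Knopp algorithm at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\in[0,1]^{n\times n}$ have at least $\gamma n$ entries above a fixed positive constant in every row and column. He showed that the Sinkhorn--Knopp algorithm reaches $\ell_1$ error $\eps$ in logarithmically many iterations if $\gamma>1/2$, and can need $\Omega(n/\eps)$ iterations if $\gamma<1/2$. We determine the worst case at every density, uniformly across the threshold. After $k$ iterations the worst-case error is
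\[
2(1-2\gamma)_+\,n+\Theta(n/k)\,e^{-\Theta(|1-2\gamma|k)}.
\]
In particular, at the critical density $\gamma=1/2$ the complexity is $\Theta(n/\eps)$, with no logarithmic factor and no dependence on the small entries. The upper bound extends to arbitrary marginals.

For accuracies below the floor $2(1-2\gamma)n$, the complexity depends on the small entries, and we determine it up to constant factors as well. For $0$-$1$ matrices with a perfect matching, $\gamma<1/2$ and $\eps\le1$, it is $\Theta(n\log n+(1-2\gamma)n^2/\eps)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Sinkhorn--Knopp algorithm~\cite{SK67} scales a nonnegative matrix towards a doubly stochastic one by normalizing its rows and its columns in turn. Its general iteration bounds are polynomial in $1/\eps$ and involve the smallest positive entry~\cite{KK93,LSW98,DGK18,CK21}. On each fixed input that is scalable in the limit, the error after $k$ steps is $O(1/k)$, with a constant that depends on the input~\cite{Wan26}. On inputs with no perfect matching the error does not tend to zero, and the iterates reveal the violations of Hall's condition~\cite{HHS22}.

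He~\cite{He25} found a phase transition governed by density. Suppose that the entries lie in $[0,1]$ and that every row and column has at least $\gamma n$ entries of size at least a constant $\rho$. For $\gamma>1/2$ he proved that $O((2\gamma-1)^{-5}\log(n/\eps))$ iterations give $\ell_1$ error $\eps$. For $\gamma<1/2$ he gave inputs that need $\Omega(n/\eps)$ iterations.

Two later papers continue this work. The first~\cite{He26a} treats general marginals, with row and column densities $\gamma,\gamma'$. When $\gamma+\gamma'>1$ it gives a dimension-free bound proportional to $(\gamma+\gamma'-1)^{-6}$. It shows that the smallest entry matters below the threshold, and at the threshold it proves an $O(1/\eps)$ bound for $2\times2$ matrices with uniform marginals. The second~\cite{He26b} bounds the iteration count by the size and the spectral gap of the exact scaling. This recovers the logarithmic bound for fixed $\gamma>1/2$. That paper also gives an input of density exactly $1/2$ that needs $\Omega(n^2)$ iterations for $\eps=1/(400n)$. Two questions are left open.
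\begin{itemize}
\item What is the complexity at the critical density, and how does the transition occur?
\item What is the true complexity below the threshold?
\end{itemize}

\subsection{Main Results}
Fix $\rho,\sigma\in(0,1]$. Call an entry \emph{large} if it is at least $\rho$. For integers $D,D'\ge\sigma n$, a matrix $A\in[0,1]^{n\times n}$ is \emph{$(D,D')$-dense} if every row has at least $D$ large entries and every column has at least $D'$. Put
\[
m=n-D-D',\qquad m_+=\max\{m,0\}.
\]
Density $\gamma$ in~\cite{He25} corresponds to $D=D'=\lceil\gamma n\rceil$, so that $m\approx(1-2\gamma)n$. The constants $c,C$ and those hidden in $O,\Theta,\lesssim,\asymp$ depend only on $\rho$ and $\sigma$. We do not optimize this dependence.

The algorithm obtains $A^{(0)}$ by normalizing the rows of $A$. It obtains $A^{(k)}$ from $A^{(k-1)}$ by normalizing the columns for odd $k$ and the rows for even $k$. With $r$ and $c$ denoting the vectors of row and column sums, let
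\[
E_k=\|r(A^{(k)})-\one\|_1+\|c(A^{(k)})-\one\|_1,\qquad T(\eps)=\min\{k\ge1:E_k\le\eps\}.
\]

\head{The error at every density.}
\begin{theorem}\label{thm:main}
For every $(D,D')$-dense matrix and every $k\ge1$,
\[
E_k\le 2m_++C\,\frac nk\,\exp\Big(-c\,\frac{|m|k}{n}\Big).
\]
If $D,D'\le(1-\sigma)n$, there is a $(D,D')$-dense $0$-$1$ matrix that satisfies the reverse inequality for all $k\ge1$, with other positive constants in place of $c$ and $C$.
\end{theorem}

The upper bound assumes nothing about the small entries, not even that $A$ is scalable.

\begin{corollary}\label{cor:iter}
Let $D,D'\le(1-\sigma)n$ and $0<\eps-2m_+\le n$. The largest value of $T(\eps)$ over $(D,D')$-dense matrices is
\[
\Theta\Big(\frac n{|m|}\log\Big(1+\frac{|m|}{\eps-2m_+}\Big)\Big),
\]
read as $\Theta(n/\eps)$ when $m=0$. For $0<\eps\le2m$, $T(\eps)$ is unbounded, even over positive matrices.
\end{corollary}

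Above the threshold, the bound of~\cite{He25} thus becomes
\[
\Theta\big((2\gamma-1)^{-1}\log(1+(2\gamma-1)n/\eps)\big)
\]
when $\gamma n$ is an integer. The critical behaviour $\Theta(n/\eps)$ holds throughout the window $|2\gamma-1|\le\eps/(4n)$. In particular, the $\Omega(n^2)$ bound of~\cite{He26b} is optimal. For $m\le0$ our proof also bounds the $\ell_2$ error by $C\sqrt n\,k^{-1}e^{-c|m|k/n}$, and the same $0$-$1$ matrix shows that this is optimal.

The result carries over to the setting of~\cite{He26a}, including its critical line $\gamma+\gamma'=1$.

\begin{corollary}\label{cor:marg}
Let $u,v$ be positive probability vectors and let $A$ be a rectangular matrix with entries in $[0,1]$. Suppose that the large entries of each row have $v$-weight at least $\gamma$, and those of each column have $u$-weight at least $\gamma'$, where $\gamma,\gamma'\ge2\sigma$. The algorithm with targets $(u,v)$ and input $\diag(u)A\,\diag(v)$ has, after $k\ge1$ iterations, $\ell_1$ error at most
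\[
2(1-\gamma-\gamma')_++Ck^{-1}e^{-c|1-\gamma-\gamma'|k}.
\]
\end{corollary}

\head{Accuracy below the floor.}
For $\eps\le2m$ a finite bound needs a further parameter. We use the smallest entry on one perfect matching.

\begin{theorem}\label{thm:below}
Let $D=D'<n/2$, $0<\eps\le2m$, $\nu\in(0,1]$ and $\bar\eps=\max\{\eps,1\}$. Consider the $(D,D)$-dense matrices for which some permutation $\pi$ has $A_{i,\pi(i)}\ge\nu$ for all $i$. The largest value of $T(\eps)$ over these matrices is
\[
\Theta\Big(\frac{n\log n}{\bar\eps}+\frac{nm}{\bar\eps^{\,2}}\log\frac{2\bar\eps}{\nu}+\frac{nm}{\eps\bar\eps}\Big).
\]
The lower bound is attained by matrices with entries in $\{0,\nu,1\}$.
\end{theorem}

For fixed $\gamma<1/2$, fixed $\nu$ and $\eps\le1$, this is $\Theta(n^2/\eps)$, a factor $n$ above the lower bound in~\cite{He25}. By continuity, the zeros in our examples may be replaced by tiny positive numbers, so the lower bounds also hold for exactly scalable inputs.

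\subsection{Technique Overview}

\head{Controlling the spread of the scaling factors.}
We track one number $R$, which measures the spread of the scaling factors. When $R$ is large and the error is small, the matrix splits into two clusters. The growth of $R$ is then at most proportional to $m$ plus the flow in one direction between the clusters. This uses a counting inequality in the spirit of Huber and Law~\cite{HL08} and He~\cite{He25}.

The usual combination of convexity with a bound on the scaling factors~\cite{DGK18} loses a logarithm at the threshold, because $R$ can grow like $\log k$. We show instead that $R$ barely changes between times $k/2$ and $k$. If $R$ were much higher at one of these times than at another, the flow would have been too small to carry it there. This gives the $1/k$ decay.

Above the threshold, the flow is eventually of order at least $|m|$, and a Poincar\'e inequality gives exponential decay. Below the threshold, either the error is already at most $2m$, or the clusters separate at a linear rate and the error exceeds $2m$ by at most a multiple of the flow.

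\head{Comparison with a better start.}
The extremal matrix for Theorem~\ref{thm:main} is a block version of the triangular $2\times2$ example, whose slow convergence is classical (see~\cite{KK93}). For Theorem~\ref{thm:below} we put a chain of small blocks between two large ones. Total positivity lets us compare the algorithm with a run from a well-chosen start, and that run is slow because its error is small.

\section{Preliminary}

Write $A^{(t)}=\diag(x)A\,\diag(y)$, where $y=\one$ at time $0$. We add $t$ as a subscript or superscript when needed. For a matrix $B$, let $B(I,J)$ be the sum of its entries in $I\times J$, and define $r(I),c(J),x(I),y(J)$ similarly. Rows and columns together are called \emph{vertices}, and $N(v)$ is the set of vertices joined to $v$ by a large entry. Statements about a single step are given for even $t$. The odd case follows by transposition, which exchanges $D$ and $D'$.

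\head{Tools about the marginals.}
Let $p^{(t)}$ be $c(A^{(t)})$ for even $t$ and $r(A^{(t)})$ for odd $t$. Let $t$ be even, $B=A^{(t)}$ and $c=c(B)$. Then
\[
p^{(t+1)}_i=\sum_jB_{ij}/c_j,\qquad p^{(t+1)}-\one=A^{(t+1)}(\one-c).
\]
Hence $E_t$ is nonincreasing, from any start. Put $\kappa=\rho\sigma$. The entries of $p^{(0)}$ lie in $[\kappa,1/\kappa]$, so all row and column sums of all iterates do too. Let
\[
H_t=\sum_l\Big(\sqrt{p^{(t)}_l}-1\Big)^2\asymp\|p^{(t)}-\one\|_2^2,\qquad \bar E_t=\sqrt{nH_t}.
\]
Then $H_t\le2n$, and $E_t\le2\bar E_t$ by Cauchy--Schwarz.

For even $t$, define a function $g$ on the vertices by
\[
g_j=1/c_j-1,\qquad g_i=p_i^{(t+1)}-1=\sum_jB_{ij}g_j,
\]
and let $\cE_t=\sum_{i,j}B_{ij}(g_i-g_j)^2$. Expanding the square below gives
\begin{equation}\label{eq:dir}
H_t-H_{t+1}=\sum_{i,j}B_{ij}\frac{(\sqrt{1+g_i}-\sqrt{1+g_j})^2}{\sqrt{1+g_i}}\asymp\cE_t.
\end{equation}
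Since $\sum_jc_jg_j=0$, we also have
\begin{equation}\label{eq:var}
H_t\lesssim\sum_j(g_j-\alpha)^2\qquad\text{for every real }\alpha.
\end{equation}

\head{Tools about the potential.}
The \emph{heights} of a scaling are $z_i=\log x_i$ for rows and $z_j=-\log y_j$ for columns. The standard potential
\[
\Phi(z)=\sum_{i,j}A_{ij}e^{z_i-z_j}-\sum_iz_i+\sum_jz_j
\]
is convex, with partial derivatives $r_i-1$ and $1-c_j$. Pinsker's inequality and $-\log p\ge2(1-\sqrt p)$ give
\begin{equation}\label{eq:prog}
\Delta_t:=\Phi_t-\Phi_{t+1}=-\sum_l\log p^{(t)}_l\ge\max\{H_t,\ E_t^2/(2n)\}.
\end{equation}
For even $a$ and any $b$, convexity gives
\begin{equation}\label{eq:conv}
\Phi_a-\Phi_b\le\sum_j(p^{(a)}_j-1)\log\big(y_j^{(a)}/y_j^{(b)}\big).
\end{equation}

Fix two times $a,b$. Let $h=z^{(b)}-z^{(a)}$, and let $B^\theta$ be the scaling with heights $z^{(a)}+\theta h$. For a level $\xi$, let $S$ and $V$ be the rows and the columns with $h>\xi$. With the marginals of $B^\theta$, put
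\[
f_\theta(\xi)=|S|-r(S)+c(V)-|V|=|S|-|V|+B^\theta(S^c,V)-B^\theta(S,V^c).
\]
Then $|f_0|\le E_a/2$ and $|f_1|\le E_b/2$. As $\theta$ grows, the entries in $S\times V^c$ increase and those in $S^c\times V$ decrease. Therefore $f_\theta$ is nonincreasing in $\theta$, and
\begin{equation}\label{eq:cut}
\sum_{(S\times V^c)\cup(S^c\times V)}\big|A^{(b)}_{ij}-A^{(a)}_{ij}\big|=f_0(\xi)-f_1(\xi)\le\tfrac12(E_a+E_b).
\end{equation}

\section{Upper bounds}

\subsection{The Structure of an Iterate}
Let $B$ be an iterate with error $E$. Put
\[
X=\sum_ix_i,\qquad Y=\sum_jy_j,\qquad R=\log(XY/n).
\]
Then $R\ge0$, and $R_0=O(1)$. Let $P$ be the $D'$ rows with the smallest $x_i$ and $Q$ the $D$ columns with the smallest $y_j$, with ties broken by index. Define
\[
\Lambda=-\frac1{D'}\sum_{i\in P}\log x_i-\frac1D\sum_{j\in Q}\log y_j-\log n.
\]

\begin{lemma}\label{lem:basic}
We have $\kappa/Y\le x_i\lesssim X/n$ and $\kappa/X\le y_j\lesssim Y/n$. Moreover $x(P)\lesssim n/Y$, $y(Q)\lesssim n/X$ and $\Lambda=R+O(1)$.
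\end{lemma}
\begin{proof}
The lower bounds follow from $r_i\le x_iY$ and $c_j\le y_jX$. Every row $i$ satisfies $\rho x_i\,y(Q)\le r_i$, so
\begin{equation}\label{eq:yQ}
D\kappa/X\le y(Q)\le1/(\rho\kappa\max_i x_i)\le n/(\rho\kappa X).
\end{equation}
This gives the bounds on $x_i$ and $y(Q)$, and those on $y_j$ and $x(P)$ are symmetric. The lower bounds on $x_i,y_j$ give $\Lambda\le R+O(1)$. The AM--GM inequality gives $\Lambda\ge R-O(1)$.
\end{proof}

Let $K=12/(\rho\kappa^3)$ and $R_*=\log(2K^2)$. A row is \emph{light} if $x_i\le K/Y$ and \emph{heavy} if $x_i\ge X/(Kn)$. A column is \emph{light} if $y_j\le K/X$ and \emph{heavy} if $y_j\ge Y/(Kn)$. If $R\ge R_*$, no vertex is both. Let $I$ and $J$ be the sets of light rows and light columns, and put
\begin{gather*}
F=B(I,J)\le K^2ne^{-R},\qquad G=B(P^c,Q^c),\\
\delta=G+ne^{-R},\qquad \omega=(D'-|I|)_++(D-|J|)_+.
\end{gather*}

\begin{lemma}\label{lem:struct}
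If $R\ge R_*$, the following hold, as do their transposes.
\begin{enumerate}
\item[(a)] $B(I^c,J^c)\ge\rho K\omega/4$.
\item[(b)] $B(P,Q)\le F+\kappa^2G/2$ and $G\le2m+2F+E$.
\item[(c)] The light rows differ from $P$, and the heavy rows from $P^c$, in $O(G)$ elements.
\item[(d)] Every heavy row $i$ has $|N(i)\triangle Q|\lesssim\delta$.
\end{enumerate}
In particular, every iterate satisfies
\begin{equation}\label{eq:delta}
\delta\lesssim m_++E+ne^{-R}.
\end{equation}
\end{lemma}
\begin{proof}
(a) Each row $i$ has at least $(D-|J|)_+$ large entries outside $J$, and each of them is at least $\rho Kx_i/X$ in $B$. Also $x(I)\le Ke^{-R}X\le X/2$. Summing over $i\notin I$ gives $B(I^c,J^c)\ge\rho K(D-|J|)_+/2$. Average this with its transpose.

(b) The sets $P,I$ are nested, and so are $Q,J$. Hence $|P\setminus I|+|Q\setminus J|=\omega$, which gives
\[
B(I^c,J^c)\le G+\omega/\kappa,\qquad B(P,Q)\le F+\omega/\kappa.
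\]
By (a) and the first inequality, $\omega\le\kappa^3G/2$. This proves the first claim. The second follows from it and from $G-B(P,Q)=n-r(P)-c(Q)\le m+E/2$.

(c) At most $\omega\lesssim G$ rows of $P$ are not light. By \eqref{eq:yQ}, a row that is not heavy sends at most $1/(\rho\kappa K)\le\kappa/2$ to $Q$. So each such row outside $P$ contributes at least $\kappa/2$ to $G$. As no row is both light and heavy, (c) follows.

(d) A large entry in a heavy row and a heavy column is $\gtrsim e^R/n$ in $B$. So row $i$ has $O(ne^{-R})$ such entries, and (c) gives $|N(i)\setminus Q|\lesssim\delta$. Since $|N(i)|\ge|Q|$, (d) follows.

Finally, \eqref{eq:delta} follows from (b) if $R\ge R_*$, and from $G\le n$ otherwise.
\end{proof}

We read $n/m_+$ as $\infty$ when $m\le0$.

\begin{lemma}\label{lem:growth}
Let $t$ be even and $c=c(A^{(t)})$. Then $\Lambda_{t+1}-\Lambda_t\le(c(Q_{t+1})-D)/D$. Consequently, for every $t$,
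\begin{equation}\label{eq:inc}
\Lambda_{t+1}-\Lambda_t\le C(m_++F_{t+1})/n\qquad\text{if }R_{t+1}\ge R_*,
\end{equation}
and $R_t\le\log(t+1)+O(1)$ for $t\le n/m_+$.
\end{lemma}
\begin{proof}
Using $Q_{t+1}$ in place of $Q_t$ in $\Lambda_t$ can only decrease it. So $\Lambda_{t+1}-\Lambda_t\le D^{-1}\sum_{j\in Q_{t+1}}\log c_j$, and $\log c_j\le c_j-1$ gives the first claim.

Write $B=A^{(t)}$, $P=P_t=P_{t+1}$ and $Q=Q_{t+1}$. The entries of $B$ and $A^{(t+1)}$ differ by factors in $[\kappa,1/\kappa]$. By Lemma~\ref{lem:struct}(b),
\[
c(Q)-D=m+B(P,Q)-B(P^c,Q^c)\le m+\kappa^{-1}A^{(t+1)}(P,Q)-\kappa G_{t+1}\le m+F_{t+1}/\kappa.
\]

For the last claim, let $s\le t$ be the last time with $R_s\le\log(t+1)+\max\{R_0,R_*\}$. For $s<u\le t$ we have $F_u\lesssim n/(t+1)$. So \eqref{eq:inc} gives $\Lambda_t\le\Lambda_s+O(1)$.
\end{proof}

Call an iterate \emph{split} if $\delta\le c_0n$. The constant $c_0\le e^{-R_*}$ is chosen small enough for the rest of this subsection, and the implied constants there do not depend on it.

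In a split iterate $x(P)\lesssim Xe^{-R}$, so the rows that are not heavy carry an $O(\delta/n)$ fraction of $X$. Hence there are $\Omega(n)$ heavy rows. A light column $j$ has $\sum_ix_iA_{ij}\ge\kappa X/K$, and therefore
\begin{equation}\label{eq:attach}
\sum_{i\text{ heavy}}A_{ij}\gtrsim n,\qquad \sum_{i\text{ heavy}}B_{ij}\gtrsim1.
\end{equation}
The transposed statements hold as well.

\begin{lemma}\label{lem:align}
Suppose that all iterates from time $a$ to time $b\ge a$ are split. Then
\[
|P_a\triangle P_b|+|Q_a\triangle Q_b|\lesssim\delta_a+\delta_b.
\]
Moreover, at time $b$ we have $x_i\lesssim1/Y$ for $i\in I_a$ and $y_j\lesssim1/X$ for $j\in J_a$.
\end{lemma}
\begin{proof}
Suppose that two split iterates share a heavy row. By Lemma~\ref{lem:struct}(d), their sets $Q$ differ by at most a constant times the sum of their values of $\delta$. By (c) they then share a heavy column, and by (d) their sets $P$ are equally close. The same holds if they share a heavy column.

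Now use induction on $b$. The step from $b-1$ to $b$ leaves $P$ or $Q$ unchanged, say $P$. Then $|P_a\triangle P_b|=O(c_0n)$, so the times $a$ and $b$ share a heavy row, and the previous paragraph applies.

All but $O(c_0n)$ of the heavy rows at time $a$ are heavy at time $b$. By \eqref{eq:attach}, every $j\in J_a$ has $\sum_ix^{(b)}_iA_{ij}\gtrsim X_b$. This bounds $y^{(b)}_j$, and the rows are symmetric.
\end{proof}

The \emph{upper cluster} consists of the heavy rows and the light columns. The \emph{lower cluster} consists of the light rows and the heavy columns.

Let $U$ be a set of rows whose large entries are all $\gtrsim1/n$ in $B$, and suppose that any two of them have at least $d$ common neighbours. Averaging $(g_i-g_{i'})^2\le2(g_i-g_j)^2+2(g_{i'}-g_j)^2$ over the common neighbours $j$ and summing over $i,i'\in U$ gives
\begin{equation}\label{eq:common}
\sum_{i\in U}(g_i-\alpha)^2\lesssim(n/d)\,\cE_t,\qquad\text{where $\alpha$ is the mean of $g$ on $U$.}
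\end{equation}

\begin{lemma}\label{lem:poinc}
If $A^{(t)}$ is split, there are real numbers $\alpha,\beta$ with
\[
\sum_{v\text{ upper}}(g_v-\alpha)^2+\sum_{v\text{ lower}}(g_v-\beta)^2\lesssim\cE_t.
\]
Moreover, $H_{t+1}\le(1-cF_t/n)H_t$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:struct}(d), \eqref{eq:common} applies to the heavy rows with $d=D/2$. For a light column, \eqref{eq:attach} gives
\[
(g_j-\alpha)^2\lesssim\sum_{i\text{ heavy}}B_{ij}\big[(g_i-g_j)^2+(g_i-\alpha)^2\big].
\]
Summing over $j$ handles the upper cluster, and the lower cluster is symmetric.

For the second claim assume $F>0$. Sum the inequality
\[
(\alpha-\beta)^2\le3\big[(g_j-\alpha)^2+(g_i-g_j)^2+(g_i-\beta)^2\big]
\]
over $I\times J$ with weights $B_{ij}$. This gives $F(\alpha-\beta)^2\lesssim\cE_t$. So $\sum(g_v-\alpha)^2\lesssim(n/F)\cE_t$ over the two clusters.

Only $O(\delta)$ vertices lie in neither cluster, so each of them has $\Omega(n)$ neighbours in the clusters. Every large entry is $\gtrsim1/(XY)\gtrsim F/n^2$ in $B$. Averaging over these neighbours extends the bound $O((n/F)\cE_t)$ to the sum over all vertices. Now apply \eqref{eq:dir} and \eqref{eq:var}.
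\end{proof}

\subsection{Decay at Rate $1/k$}
The first two lemmas show that $R$ cannot vary much among times of comparable error.

\begin{lemma}\label{lem:decay}
Let $a,b$ be any two times for which $L=R_a-R_b$ exceeds a sufficiently large constant. Suppose that, at time $a$, $x_i\lesssim1/Y$ on a set $I'$ and $y_j\lesssim1/X$ on a set $J'$. Then $A^{(a)}(I',J')\lesssim e^{-L}(E_a+E_b)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, $x_i^{(b)}y_j^{(b)}\gtrsim e^Lx_i^{(a)}y_j^{(a)}$ on $I'\times J'$. Thus $h=z^{(b)}-z^{(a)}$ is larger everywhere on $I'$ than anywhere on $J'$. Apply \eqref{eq:cut} at a level between these values.
\end{proof}

\begin{lemma}\label{lem:exc}
Let $M\ge1$ and $1\le a\le n/m_+$. Suppose that $E_t\le Mn/t$ for $1\le t\le a$. If $b$ is any time with $E_b\le Mn/a$, then $R_a\le R_b+2\log M+O(1)$.
\end{lemma}
\begin{proof}
Suppose that $L=R_a-R_b\ge2\log M+2C_1$ for a large constant $C_1$. Let $s<a$ be the last time with $R_s\le R_a-L/2$. It exists because $R_a-L/2\ge L/2\ge R_0$.

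For $s<t\le a$ we have $e^{R_t}\ge Me^{C_1}$, so $t\gtrsim Me^{C_1}$ by Lemma~\ref{lem:growth}. By \eqref{eq:delta}, $\delta_t\lesssim ne^{-C_1}$. So all these iterates are split, and Lemmas~\ref{lem:align} and~\ref{lem:decay} give
\[
A^{(a)}(I_t,J_t)\lesssim e^{-L}Mn/a.
\]
On $I_t\times J_t$ we have $x_i^{(t)}y_j^{(t)}\le K^2/(X_tY_t)\lesssim e^{L/2}x_i^{(a)}y_j^{(a)}$. Hence $F_t\lesssim e^{-L/2}Mn/a\le n/a$.

Summing \eqref{eq:inc} gives $\Lambda_a-\Lambda_s\le O(1)$, with a constant independent of $C_1$. This contradicts $R_a-R_s\ge L/2\ge C_1$.
\end{proof}

\begin{lemma}\label{lem:window}
For $a<b$ we have $\Phi_a-\Phi_b\lesssim\bar E_a(1+R_a+R_b)$. If all iterates from time $a$ to time $b$ are split, then
\[
\Phi_a-\Phi_b\lesssim\bar E_a\Big(1+|R_a-R_b|+\sqrt{(\delta_a+\delta_b)/n}\,(1+R_a+R_b)\Big).
\]
\end{lemma}
\begin{proof}
Say $a$ is even. In \eqref{eq:conv} we may replace $y_j$ by $Xy_j$ at both times, because $\sum_j(p^{(a)}_j-1)=0$. We always have $|\log(Xy_j)|\le R+O(1)$. Also $\log(Xy_j)$ equals $O(1)$ on light columns and $R+O(1)$ on heavy ones. In the split case, Lemmas~\ref{lem:struct}(c) and~\ref{lem:align} show that all but $O(\delta_a+\delta_b)$ columns are light at both times or heavy at both times. Both claims follow by Cauchy--Schwarz.
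\end{proof}

\begin{proposition}\label{prop:crit}
For $1\le k\le n/m_+$ we have $\bar E_k\lesssim n/k$.
\end{proposition}
\begin{proof}
Take any finite range $1\le t\le N\le n/m_+$. Let $M$ be the maximum of $t\bar E_t/n$ on it, attained at $t=k$. We may assume that $M$ is large, so $k\ge2$. Put $a=\lfloor k/2\rfloor$. On $[a,k]$ we have $\bar E_t\le3Mn/k$. By Lemma~\ref{lem:exc}, $R_t$ varies by $O(\log M)$ on this interval. Let $R_-$ be its minimum there. We claim that
\begin{equation}\label{eq:boot}
\Phi_a-\Phi_k\lesssim(Mn/k)\log M.
\end{equation}

Let $C_2$ be a large constant. If $R_-\le\log M+C_2$, the first part of Lemma~\ref{lem:window} gives \eqref{eq:boot}. Otherwise use $e^{R_-}\lesssim k$ and \eqref{eq:delta} to get $\delta_t\lesssim nMe^{-R_-}\le ne^{-C_2}$ on $[a,k]$. So these iterates are split. Since $R_-\ge\log M$,
\[
\sqrt M\,e^{-R_-/2}(R_-+\log M)\lesssim\log M,
\]
and the second part of Lemma~\ref{lem:window} gives \eqref{eq:boot}.

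On the other hand, \eqref{eq:prog} gives $\Phi_a-\Phi_k\ge kH_k/2=M^2n/(2k)$. Thus $M\lesssim\log M$, so $M=O(1)$.
\end{proof}

\subsection{Exponential Decay Above the Threshold}
\begin{proposition}\label{prop:super}
If $d=-m>0$, then $\bar E_k\lesssim(n/k)e^{-cdk/n}$ for all $k\ge1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:crit}, it suffices to prove $H_{t+1}\le(1-cd/n)H_t$ for $t\ge C_3n/d$, where $C_3$ is a large constant. At such times $E_t\lesssim d/C_3$.

If $R_t\ge C_3$, the iterate is split by \eqref{eq:delta}. Lemma~\ref{lem:struct}(b) gives $F_t\ge d-E_t/2\ge d/2$, and Lemma~\ref{lem:poinc} applies.

If $R_t<C_3$, every large entry is $\gtrsim1/n$ in $B=A^{(t)}$. Since $\max\{D,D'\}\ge(n+d)/2$, either any two rows or any two columns have $d$ common neighbours. So \eqref{eq:common} holds for all rows or for all columns. In the first case it passes to the columns through
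\[
(g_j-\alpha)^2\lesssim\sum_iB_{ij}\big[(g_i-g_j)^2+(g_i-\alpha)^2\big].
\]
Now apply \eqref{eq:dir} and \eqref{eq:var}.
\end{proof}

\subsection{Exponential Approach to the Floor}
Let $m\ge1$. Call an even time $t$ \emph{outward} if $R_t\ge R_*$ and
\[
p_i^{(t+1)}\ge1\ \text{ for all }i\in I_t,\qquad p_j^{(t+2)}\ge1\ \text{ for all }j\in J_t.
\]
For odd $t$, transpose this definition.

\begin{lemma}\label{lem:out}
If $t$ is outward, then $E_{t+2}\le2m+2F_t/\kappa^2$.
\end{lemma}
\begin{proof}
Let $B,B',B''$ be the iterates at times $t,t+1,t+2$, and let $I=I_t$, $J=J_t$. We have $B''\le B'$ on the rows of $I$, and $B''\ge\kappa B'$ everywhere. So for every column $j$,
\[
(1-c_j(B''))_+\le\sum_{i\in I}(B'_{ij}-B''_{ij})+(1-\kappa)\sum_{i\notin I}B'_{ij}.
\]
The left side vanishes for $j\in J$. Summing over $j\notin J$ gives
\[
E_{t+2}/2\le n-|J|-|I|+B''(I,J)-\kappa B'(I^c,J^c)\le m+\omega_t+F_t/\kappa^2-\kappa^2B(I^c,J^c).
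\]
By Lemma~\ref{lem:struct}(a), $\kappa^2B(I^c,J^c)\ge\omega_t$.
\end{proof}

\begin{proposition}\label{prop:sub}
Suppose that $\tau=km/n$ exceeds a sufficiently large constant and that $E_k>2m$. Then some outward time $t\le k-2$ has $F_t\lesssim me^{-c\tau}$.
\end{proposition}
\begin{proof}
We choose a small constant $\theta$, then a constant $c_1>0$ much smaller than $\theta^2$, and finally the lower bound on $\tau$. Note that $k\ge\tau$.

\smallskip\noindent\emph{Case 1: $m<c_1n$.} The implied constants in this case do not depend on $\theta$ or $c_1$. Let $k_0=\lfloor n/m\rfloor$. By Proposition~\ref{prop:crit}, $2m<E_t\le2\bar E_t\lesssim m$ on $[k_0,k]$. Lemma~\ref{lem:exc} gives $R_t\ge R_{k_0}-O(1)$ on this interval, and Lemma~\ref{lem:growth} gives $m\lesssim ne^{-R_{k_0}}$. Hence $\delta_t\lesssim ne^{-R_{k_0}}$ on $[k_0,k]$.

Let $R_t$ attain its maximum over $[k_0,k]$ at $t=a$, and put $L=R_a-R_{k_0}$. If $R_{k_0}$ is bounded by a suitable constant, use the first part of Lemma~\ref{lem:window}. Otherwise all these iterates are split, and we use the second part. Either way $\Phi_{k_0}-\Phi_k\lesssim m(1+L)$. By \eqref{eq:prog}, $\Phi_{k_0}-\Phi_k\gtrsim\tau m$. So $L\gtrsim\tau$.

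Let $s<a$ be the last time with $R_s\le R_{k_0}+L/2$. For $s<t\le a$, Lemma~\ref{lem:decay} and \eqref{eq:delta} give
\[
F_t\lesssim me^{-L/2},\qquad \delta_t\le\theta^2n.
\]
By Lemma~\ref{lem:growth}, each step after time $k_0$ increases $\Lambda$ by at most $O(m/n)$. Since $\Lambda_a-\Lambda_s\gtrsim\tau$, there are $\Omega(k)$ times $t\in[s,a)$ with $\Lambda_{t+1}>\Lambda_t$. By \eqref{eq:dir}, only $O(\theta^{-2})$ times $t\ge k_0$ have $\cE_t>\theta^2m^2/n$. So there is a time $t\le k-2$ with
\[
s<t<a,\qquad \Lambda_{t+1}>\Lambda_t,\qquad \cE_t\le\theta^2m^2/n.
\]

We show that $t$ is outward. Say $t$ is even. Take $\alpha,\beta$ from Lemma~\ref{lem:poinc}. Let $\bar g$ equal $\alpha$ on the upper cluster, $\beta$ on the lower cluster, and $0$ elsewhere. Both clusters have $\Omega(n)$ vertices and $\|g\|_2\lesssim m/\sqrt n$. Hence $|\alpha|,|\beta|\lesssim m/n$, and
\[
\|g-\bar g\|_1\lesssim\sqrt{n\cE_t}+\sqrt{\delta_t}\,\|g\|_2\lesssim\theta m.
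\]
We have $\sum_jc_jg_j=0$ and $\sum_jc_j|g_j|=E_t>2m$. It follows that $\alpha$ and $\beta$ have opposite signs and that $|\alpha|,|\beta|\gtrsim m/n$. Lemma~\ref{lem:align} gives $|Q_{t+1}\triangle J_t|\lesssim\theta^2n$. So, by Lemma~\ref{lem:growth},
\[
0<c(Q_{t+1})-D=-\sum_{j\in Q_{t+1}}c_jg_j=-\alpha\,c(J_t)+O(\theta m).
\]
Thus $\alpha<0<\beta$.

A light row $i$ has $A^{(t)}_{ij}\le Ky_j/Y\lesssim1/n$, and it puts only $O(\theta^2)$ of its mass on columns that are not heavy. Hence
\[
p_i^{(t+1)}-1=\sum_jA^{(t)}_{ij}g_j=\beta+O(\theta m/n)>0.
\]
A light column $j$ has $A^{(t+1)}_{ij}\le Kx_i/(\kappa X)$, so in the same way
\[
p_j^{(t+2)}-1=\sum_iA^{(t+1)}_{ij}\Big(\frac1{1+g_i}-1\Big)\ge-\sum_iA^{(t+1)}_{ij}g_i=-\alpha+O(\theta m/n)>0.
\]

\smallskip\noindent\emph{Case 2: $m\ge c_1n$.} Now the implied constants may depend on $c_1$. We first find a long interval on which the marginals hardly change.

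Let $\Gamma_t=\sum_lp_l^{(t)}\log p_l^{(t)}$, which lies in $[0,O(n)]$. Jensen's inequality gives $\Gamma_{t+1}\le\Delta_t$ and $\Delta_{t+1}\le\Gamma_t$, so $\Gamma_t\ge\Delta_{t+1}\ge\Gamma_{t+2}$. Let $a<b$ have the same parity, and let $u$ range over the times of that parity in $[a,b)$. Write $\mathrm{KL}(p\|p')=\sum_lp_l\log(p_l/p'_l)$. By \eqref{eq:conv},
\[
\sum_u(\Delta_u+\Gamma_b)\le\Phi_a-\Phi_b\le\sum_u\sum_l(p_l^{(a)}-1)\log p_l^{(u)}=\sum_u\big(\Delta_u+\Gamma_a-\mathrm{KL}(p^{(a)}\|p^{(u)})\big).
\]
By Pinsker's inequality, the average of $\|p^{(u)}-p^{(a)}\|_1$ is at most $\sqrt{2n(\Gamma_a-\Gamma_b)}$.

Let $\zeta$ be a small constant with $1/\zeta$ an integer. Apply the pigeonhole principle to $O(\zeta^{-2})$ consecutive intervals of ratio $1/\zeta$. This gives even times $a$ and $b=a/\zeta\le k-2$, with $a\ge c(\zeta)k$, such that $\Gamma_a-\Gamma_b$ and $\Gamma_{a+1}-\Gamma_{b+1}$ are at most $\zeta^2n$. Choose an even $t\in[b/2,b)$ with
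\[
\|p^{(t)}-p^{(a)}\|_1+\|p^{(t+1)}-p^{(a+1)}\|_1\lesssim\zeta n.
\]
The vector $-(2/t)\log y^{(t)}$ is the average of $\log p^{(u)}$ over even $u<t$, and at most a $2\zeta$ fraction of these times precede $a$. The same applies to $x$ and the odd times, since $nx_i^{(0)}\asymp1$. So for large $k$,
\[
\big\|\tfrac2t\log y^{(t)}+\log p^{(t)}\big\|_1+\big\|\tfrac2t\log(nx^{(t)})+\log p^{(t+1)}\big\|_1\lesssim\zeta n.
\]

Write $c_j=p_j^{(t)}$, and call column $j$ \emph{regular} if $|\frac2t\log y_j+\log c_j|\le c_1/8$. All but $O(\zeta n)$ columns are regular. Since $E_t>2c_1n$, there are $\Omega(n)$ columns with $c_j\le1-c_1/2$ and $\Omega(n)$ columns with $c_j>1$. For small $\zeta$, both kinds include a regular column.

The first kind gives $\frac2t\log\max_l y_l\ge3c_1/8$. So every regular column with $c_j\ge e^{-c_1/8}$ has $y_j\le e^{-c_1t/16}\max_l y_l$. The second kind and Lemma~\ref{lem:basic} then give $R_t\gtrsim t$, whence $F_t\lesssim me^{-c\tau}$.

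Moreover, the columns with $c_j\ge e^{-c_1/8}$ carry only an $O(\zeta+e^{-c_1t/16})$ fraction of $Y$. A light row has $A^{(t)}_{ij}\le Ky_j/Y$, so it puts almost all its mass on columns with $1/c_j>e^{c_1/8}$. Hence $p_i^{(t+1)}>1$. The same argument for $x$ and $p^{(t+1)}$ gives $p_j^{(t+2)}>1$ for every light column. So $t$ is outward.
\end{proof}

\subsection{Combining the Regimes}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $m\le0$, use Propositions~\ref{prop:crit} and~\ref{prop:super}. Let $m\ge1$ and $\tau=km/n$. If $\tau$ is bounded by a constant, Proposition~\ref{prop:crit} and monotonicity give $E_k\lesssim n/k$. Otherwise Proposition~\ref{prop:sub} and Lemma~\ref{lem:out} give
\[
(E_k-2m)_+\lesssim me^{-c\tau}\lesssim(n/k)e^{-c\tau/2}.\qedhere
\]
\end{proof}

The upper bound in Corollary~\ref{cor:iter} follows by solving for $k$, separately for $\eps-2m_+\ge|m|$ and for $\eps-2m_+<|m|$.

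\begin{proof}[Proof of Corollary~\ref{cor:marg}]
We reduce to uniform marginals by duplication, as in~\cite{He26a}. If $nu$ and $nv$ are integral, take $nu_i$ copies of row $i$ and $nv_j$ copies of column $j$. The iterates of the resulting $n\times n$ matrix are constant on blocks. Their block sums, divided by $n$, are the iterates for $(u,v)$, and the error is also divided by $n$. Apply Theorem~\ref{thm:main}. For general $u,v$, pass to a limit: for fixed $k$ the iterate is continuous in $(u,v)$, and the bound is continuous in $(\gamma,\gamma')$.
\end{proof}

\subsection{Accuracy Below the Floor}
We now prove the upper bound in Theorem~\ref{thm:below}, and assume its hypotheses.

\begin{lemma}\label{lem:coarse}
If $1\le\eps\le2m$, then $T(\eps)\lesssim nM/\eps$, where $M=\log n+(m/\eps)\log(2\eps/\nu)$.
\end{lemma}
\begin{proof}
Let $\eta=\eps/(64n)$. The matching $\pi$ shows that $\Phi$ is bounded below, so $\Phi(z)+\eta\|z\|_1$ has a minimizer $w$. Its matrix $W=(A_{ij}e^{w_i-w_j})$ has marginals
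\[
r_i=1-\eta s_i,\qquad c_j=1+\eta s_j,
\]
where $s_v\in[-1,1]$ and $s_v=\operatorname{sign}(w_v)$ whenever $w_v\ne0$. Comparing total masses gives $\sum_vs_v=0$. So at most $n$ vertices have positive height.

We show that $h=\max_vw_v\lesssim M$. All marginals lie in $[1/2,2]$. So some row has height at least $h-\log(2n)$, and its $D$ neighbours have height at least $h_1=h-\log(4n/\rho)$. The rows below $h_2=h_1-2\log n$ send these columns a total mass of at most $1$. Hence at least $D-2\eta n-1$ rows have height at least $h_2$. We may assume $h_2>0$. Then at most $m+2\eta n+1\le3m$ vertices have height in $(0,h_2)$.

Let $\lambda=\log(2\eps/\nu)$. For a level $\xi\in(0,h_2)$, let $S$ and $V$ be the rows and the columns of height greater than $\xi$. Let $N_\xi$ be the number of vertices with $|w_v-\xi|\le\lambda$, and let $Z_\xi$ be the sum of $e^{-|w_v-\xi|}$ over the other vertices. Since $W_{i,\pi(i)}\le2$, we have $w_i-w_{\pi(i)}\le\lambda$, and so $|S|-|V|\le N_\xi$. Computing $c(V)-r(S)$ in two ways gives
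\[
\eta D\le\eta(|S|+|V|)\le|S|-|V|+W(S^c,V)\le3N_\xi+Z_\xi^2.
\]
Thus $N_\xi\gtrsim\eps$ or $Z_\xi\gtrsim\sqrt\eps$. Over the interval $\lambda+\log(2n)<\xi<h_2-\lambda-\log(2n)$, we have $\int N_\xi\,d\xi\le6m\lambda$ and $\int Z_\xi\,d\xi\le(6m+1)e^{-\lambda}$. So this interval has length $O(m\lambda/\eps)$, and $h\lesssim M$. By transposition, $\|w\|_\infty\lesssim M$.

A row step sets $z_i-w_i=-\log\sum_jW_{ij}e^{-(z_j-w_j)}$, and a column step is similar. So each step increases $\|z-w\|_\infty$ by at most $2\eta$. Put $M'=\max\{1,\|z^{(0)}-w\|_\infty\}\lesssim M$. By \eqref{eq:prog} and convexity,
\[
kE_{2k}^2/(2n)\le\Phi_k-\Phi_{2k}\le E_k(2M'+6\eta k).
\]
Induction over the powers of two gives $E_k\le32(nM'/k+\eta n)=32nM'/k+\eps/2$ for these $k$.
\end{proof}

\begin{lemma}\label{lem:fine}
If $\eps<1$, then $T(\eps)\le T(1)+O(n\log n+nm/\eps)$.
\end{lemma}
\begin{proof}
Consider the times $t\ge T(1)$ with $E_t>\eps$. Fix a large constant $C_4$, and call such a time \emph{simple} if $m\ge n/C_4$, or $R_t\le C_4$, or $F_t\le1$.

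If $t$ is not simple, the iterate is split by \eqref{eq:delta}, and Lemma~\ref{lem:poinc} gives $H_{t+1}\le(1-c/n)H_t$. Since $\eps^2/(4n)<H_t\le2n$, the number of such times is $O(n\log(n/\eps))=O(n\log n+n/\eps)$.

At a simple time, the heights of all but $O(m)$ vertices lie in four intervals of length $O(1)$. This is trivial if $m\ge n/C_4$. It follows from Lemma~\ref{lem:basic} if $R_t\le C_4$, and from Lemma~\ref{lem:struct}(b),(c) otherwise. Hence, for simple times $a<b$, the values of $h=z^{(b)}-z^{(a)}$ are covered by $O(m)$ unit intervals. In the notation of \eqref{eq:cut},
\[
\Phi_a-\Phi_b=\int_0^1\!\!\int_{\min h}^{\max h}f_\theta(\xi)\,d\xi\,d\theta,\qquad f_\theta(\xi)\le E_a/2.
\]

Let $\xi$ lie in a gap of length $\ell\ge2$ between consecutive values of $h$. By \eqref{eq:cut},
\[
(1-e^{-\ell})B^0(S^c,V)\le E_a,\qquad(e^\ell-1)B^0(S,V^c)\le E_a.
\]
As $E_a\le1$, the integer $|S|-|V|$ is at most $f_0(\xi)+B^0(S,V^c)<1$, so it is at most $0$. Therefore $f_\theta(\xi)\le B^\theta(S^c,V)\le2E_ae^{-\theta\ell}$, and the gap contributes at most $2E_a$ to the integral. There are $O(m)$ such gaps, and the remaining levels have total length $O(m)$. Thus $\Phi_a-\Phi_b\lesssim mE_a$.

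By \eqref{eq:prog}, two simple times with errors in $(2^{-l-1},2^{-l}]$ differ by $O(2^lnm)$. Summing over $l$ with $2^{-l}\ge\eps$ bounds the number of simple times by $O(nm/\eps)$.
\end{proof}

Lemmas~\ref{lem:coarse} and~\ref{lem:fine} together give the upper bound in Theorem~\ref{thm:below}.

\section{Lower bounds}

\subsection{An Exactly Solvable Matrix}
Let $A$ have zeros in the intersection of its first $n-D'$ rows and its last $n-D$ columns, and ones elsewhere. It is $(D,D')$-dense. Let $\varphi_k$ be the mass of $A^{(k)}$ in the last $D'$ rows and the first $D$ columns.

For even $k$, the first $D$ columns have total mass $D+m+\varphi_k$. For odd $k$, the last $D'$ rows have total mass $D'+m+\varphi_k$. Let $D_k=D$ for even $k$ and $D_k=D'$ for odd $k$. Then
\[
E_k=2|m+\varphi_k|,\qquad\varphi_0=\frac{DD'}n,\qquad\varphi_{k+1}=\frac{D_k\varphi_k}{D_k+m+\varphi_k}.
\]
If $m=0$, then $1/\varphi_{k+1}=1/\varphi_k+1/D_k$, so $E_k\asymp n/k$. Otherwise $q_k=1+m/\varphi_k$ satisfies
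\[
q_0=(1+m/D)(1+m/D'),\qquad q_{k+1}=(1+m/D_k)\,q_k.
\]
For $\sigma n\le D,D'\le(1-\sigma)n$, each factor lies in $[\sigma,1/\sigma]$. Hence, for $k\ge1$,
\[
E_k=2m_++\frac{2|m|}{e^{|\log q_k|}-1},\qquad|\log q_k|\asymp\frac{|m|k}n.
\]
This gives the lower bound in Corollary~\ref{cor:iter}. With $e^x-1\le xe^x$ it gives the one in Theorem~\ref{thm:main}. If $m>0$, then $E_k>2m$ for every $k$. For any fixed $k$, this stays true when the zeros are replaced by small enough positive numbers. This proves the last claim of Corollary~\ref{cor:iter}.

\subsection{Lower Bounds Below the Floor}
We prove the lower bound in Theorem~\ref{thm:below} with two block matrices. In both, the rows and the columns are partitioned in the same way, $\mathbf J$ is an all-ones block, and $\mathbf I$ is an identity block. The scaling factors stay constant on blocks. Let $Y_b$ be the sum of $y$ over block $b$. Let $k\le2T(\eps)$ be the first even time with $E_k\le\eps$.

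\begin{lemma}\label{lem:lb1}
Some admissible matrix has $T(\eps)\gtrsim(n/\bar\eps)\log(n/\nu)$.
\end{lemma}
\begin{proof}
Since $T(\eps)\ge1$, we may assume that $n/\nu$ is large. Let $s$ be the least positive integer with $s\equiv m\pmod2$ and $s\ge\eps/2$. Then $s\le\min\{m,3\bar\eps\}$. Put $N=(n-s)/2\ge D$ and $s'=\min\{s,N\}$. With blocks $0,1,2$ of sizes $N,s,N$, take
\[
A=\begin{pmatrix}\mathbf J&0&0\\ \mathbf J&\nu\mathbf I&0\\ \mathbf Z&\mathbf J&\mathbf J\end{pmatrix},
\]
where $\mathbf Z$ is a $0$-$1$ circulant with $s'$ ones in each row.

At an even time, put $W=s'Y_0/N+Y_1+Y_2$. Row block $2$ sends mass $s'Y_0/W$, $NY_1/W$ and $NY_2/W$ to the three column blocks. Row block $1$ sends at most $\nu Y_1/Y_0$ to column block $1$ and the rest to column block $0$. In particular $E_0=O(s)$. So each step changes $\log(Y_2/Y_0)$ by $O(s/n)$, starting from $0$.

At time $k$, every set of columns has mass at most its size plus $\eps/2\le s$. Applied to block $0$, and to the union of blocks $0$ and $1$, this gives
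\[
s'Y_0/W\le\nu Y_1/Y_0,\qquad NY_1/W\le s.
\]
Hence $(W/Y_0)^2\ge s'N/(s\nu)\gtrsim n/\nu$. Since column sums are at least $\kappa$, we have $Y_2\ge\kappa W$. So $ks/n\gtrsim\log(n/\nu)$.
\end{proof}

\begin{lemma}\label{lem:lb2}
Let $c_2>0$ be a sufficiently small constant. If $1\le\eps\le c_2m$, some admissible matrix has $T(\eps)\gtrsim(nm/\eps^2)\log(2\eps/\nu)$. If $\eps\le c_2$, some admissible $0$-$1$ matrix has $T(\eps)\gtrsim nm/\eps$.
\end{lemma}
\begin{proof}
In the first case put $s=\lceil4\eps\rceil$, $\theta=\nu/s$ and $\eta=1/2$. In the second put $s=\theta=1$ and $\eta=2\eps$. In both cases
\[
s\le\min\{m,D\},\qquad2\eps\le s\eta\lesssim\eps,\qquad\theta+\eta\ge1/2.
\]
Let $\ell=\lfloor m/s\rfloor$. Take blocks $0,\dots,\ell+1$ of sizes $n_0=D$, $n_1=\dots=n_\ell=s$ and $n_{\ell+1}=N=n-D-\ell s\ge D$. The blocks of $A$ are $\mathbf J$ below the diagonal and $0$ above it. The diagonal blocks are $\mathbf J,\ s\theta\mathbf I,\dots,s\theta\mathbf I,\ \mathbf J$. This matrix is admissible. Let $M_{ab}$ be the average entry of block $(a,b)$. A row step sets $x$ on block $a$ to $1/(MY)_a$, and a column step uses $M^{\mathsf T}$ in the same way.

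\emph{What accuracy requires.} At time $k$, row block $a$ sends at most $\eps/2$ to the earlier column blocks, since their own rows already fill them. As $\eps\le n_a$, this gives $M_{aa}Y_a/Y_{a-1}\ge n_a/\eps$. Therefore
\begin{equation}\label{eq:need}
\frac{Y_{\ell+1}}{Y_0}\ge\Big(\frac s{\theta\eps}\Big)^{\ell}\frac N\eps.
\end{equation}

\emph{Comparison.} All $2\times2$ minors of $M$ are nonnegative. Indeed, let $a<a'$ and $b<b'$. If $M_{ab'}\ne0$, then $b'\le a$, so $M_{ab}=M_{a'b'}=1$. By the Cauchy--Binet formula, if the coordinatewise ratio of two positive vectors is monotone, it stays monotone in the same direction after both are multiplied by $M$ or by $M^{\mathsf T}$. This is the basic composition property of totally positive matrices~\cite{Kar68}.

Run the algorithm a second time, starting from the block-constant column scaling with
\[
Y'_b=\eta^{-b}\quad(0\le b\le\ell),\qquad Y'_{\ell+1}=(N/s)\,\eta^{-\ell-1}.
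\]
Initially $Y'_b/Y_b=Y'_b/n_b$ is nondecreasing in $b$. Each half-step reverses the direction of monotonicity, so $Y'_b/Y_b$ is nondecreasing at all times. Hence $Y_{\ell+1}/Y_0\le Y'_{\ell+1}/Y'_0$ at all times.

\emph{The second run is slow.} Consider it after its first row normalization. Let $Z_a=\theta+\eta+\dots+\eta^a=Z_\infty(1-O(\eta^{a+1}))$. For $1\le a\le\ell$, row block $a$ sends $s\theta/Z_a$ to column block $a$ and $s\eta^{a-b}/Z_a$ to each column block $b<a$. The last row block sends at most $s\eta^{\ell+1-b}$ to each column block $b\le\ell$.

So column block $b$, for $1\le b\le\ell$, receives $s(1+O(\eta^b+\eta^{\ell+1-b}))$. The two end blocks receive their sizes up to $O(s\eta)$. The error of the second run is therefore $O(s\eta)=O(\eps)$, initially and hence at all times. For small $c_2$ this error is at most $D/2$, so each step changes $\log(Y'_{\ell+1}/Y'_0)$ by $O(\eps/n)$. Comparing with \eqref{eq:need} gives
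\[
\frac{k\eps}n\gtrsim\ell\log\frac{s\eta}{\theta\eps}+\log\frac{s\eta}\eps\ge\ell\log\frac2\theta,
\]
which proves both claims.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:below}]
Lemma~\ref{lem:lb1} gives the first term. It also gives the second term when $\bar\eps>c_2m$. When $\bar\eps\le c_2m$, the second term comes from Lemma~\ref{lem:lb2} and $T(\eps)\ge T(\bar\eps)$. The third term comes from Lemma~\ref{lem:lb2} if $\eps\le c_2$. Otherwise it is at most a constant times the second.
\end{proof}

\end{document}
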